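\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Submodular Generalized Assignment in the Random-Order Model:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Items arrive in random order and must be assigned on arrival to agents with budgets, so as to maximize a monotone submodular function of the assignment. Klimm and Knaack proved that a $\beta$-approximation for the offline problem yields the competitive ratio $\beta\bigl(\frac{1}{\sqrt e}-\frac12\bigr)\approx\frac{\beta}{9.39}$.

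We give a short, self-contained proof of their theorem. Our algorithm accepts a proposed assignment with probability equal to the unspent fraction of the agent's budget. This reduces the analysis to one first-order recurrence, which is solved by a quadratic polynomial. The proof also gives the better ratio $\beta/8$, with no lower-order term. In polynomial time, the ratio improves from $\frac{1}{14.85}$ to $\frac{1}{12.66}$.
\end{abstract}

\section{Introduction}

An online allocation rule has to spend limited resources before it knows what else will be on offer. The secretary problem is the smallest example: one item is chosen from a randomly ordered sequence. Applications such as advertising call for more, namely several recipients, a budget for each of them, and diminishing returns.

The \emph{submodular generalized assignment problem} of Klimm and Knaack~\cite{KK26} has all three features. Each arriving item reveals a cost for every agent, and is then either given to an agent who can afford it or lost. The final set of item--agent pairs is evaluated by a monotone submodular function. Their main result \cite[Theorem~3.1]{KK26} is that, given an offline $\beta$-approximation, some randomized online algorithm obtains in expectation a fraction $\beta\bigl(\frac1{\sqrt e}-\frac12\bigr)-o(1)$ of the optimum.

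\subsection{Our results}

We prove this theorem with the larger constant $\beta/8$, under the same assumptions and for every number of items.

The proof in~\cite{KK26} follows two quantities. One is the probability that a budget has been exceeded, which is bounded by Markov's inequality. The other is the marginal value of a proposed assignment with respect to all later proposals. The two bounds are shown to be compatible and are merged by an induction over sums weighted with harmonic numbers. An integral estimate and an optimization of the sample size then produce the constant.

We change the acceptance rule so that none of these steps is needed. Scale all budgets to~$1$, and accept a proposal with probability equal to the agent's remaining budget. A proposal of cost $c$ then leaves at least a $(1-c)$-fraction of that budget in expectation, whatever happened before. We may therefore account for it by discounting all later proposals to the same agent by $1-c$. Let $v_\ell$ be the expected value of the discounted proposals from round $\ell$ on, measured by the Lov\'asz extension. We show that
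\[
  v_\ell\;\ge\;\Bigl(1-\frac2\ell\Bigr)v_{\ell+1}+\frac{\beta}{n}\,\OPT .
\]
One loss of $1/\ell$ is due to the budgets and the other to submodularity. Halfway through the sequence the recurrence gives $\beta\,\OPT/4$, and a coin flip that ensures feasibility costs a factor of~$2$. The only fact needed about the Lov\'asz extension is classical, and we include its short proof. The same argument gives $\beta/4$ for large markets and for matchings.

\subsection{Related work}

The closest work is~\cite{KK26}, and we know of no other proof of its main theorem. We keep the outline of its algorithm and several earlier ideas. Solving the offline problem anew in each round, and exposing the random order from the back, is the method of Kesselheim, Radke, T\"onnis, and V\"ocking~\cite{KRTV13,KRTV18}. The coin flip between the items that fit and the items that overflow was used for linear objectives by Klimm and Knaack~\cite{KK25}, who relate it to an algorithm of Han, Kawase, and Makino~\cite{HKM15}.

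Kesselheim and T\"onnis~\cite{KT16,KT17} introduced marginal values with respect to later rounds, as well as recurrences for hypothetical runs that start in round~$\ell$. Our recurrence extends their technique to arbitrary costs. What we add is the acceptance rule and the discounted vectors that make this extension possible. Declining feasible items at random is itself a familiar device; see Alaei~\cite{Alaei14} and, for a different rule in a submodular secretary problem, Abdi et al.~\cite{ABHM26}.

Among recent results for other constraints, Abdi et al.~\cite{ABHM26} determine the optimal asymptotic ratio $1-\frac1e$ for monotone objectives under a cardinality constraint, and Joyce~\cite{Joyce26} obtains $\frac1{8.699}$ under a matroid constraint. With a budget, the ratio $\frac1e$ is out of reach even for one agent and a linear objective~\cite{BCFT26,GPP26}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and let $\mathbf 1_S$ be the indicator vector of a set $S$. Inequalities between vectors are meant coordinatewise.

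\subsection{Submodular Functions and Their Extensions}

Let $E$ be finite, let $f\colon 2^E\to\R_{\ge0}$, and put $f(e\mid S)=f(S\cup\{e\})-f(S)$. Throughout, $f$ is normalized, monotone, and submodular. That is, $f(\emptyset)=0$ and $f(e\mid S)\ge f(e\mid T)\ge0$ for all $S\subseteq T\subseteq E$ and $e\in E$.

The \emph{multilinear extension} is $F(x)=\E[f(R)]$ for $x\in[0,1]^E$, where $R$ contains each $e$ independently with probability $x_e$. For every $S\subseteq E$ we have $f(R)\le f(S\cup R)\le f(S)+\sum_{e\in R}f(e\mid S)$. Taking expectations gives
\begin{equation}\label{eq:marginals}
  \sum_{e\in E}x_e\,f(e\mid S)\;\ge\;F(x)-f(S).
\end{equation}

The \emph{Lov\'asz extension} averages $f$ over the level sets of $z\in[0,1]^E$:
\[
  \hat f(z)=\int_0^1 f\bigl(L_\theta(z)\bigr)\dd\theta,
  \qquad\text{where } L_\theta(z)=\{e\in E: z_e>\theta\}.
\]
In particular, $\hat f(\mathbf 1_S)=f(S)$. The next lemma goes back to Edmonds~\cite{Edmonds70} and Lov\'asz~\cite{Lovasz83}; see Barbosa et al.~\cite{BENW15} for a version for random sets.

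\begin{lemma}\label{lem:lovasz}
Let $z\in[0,1]^E$ and $\lambda\ge0$. If a random vector $Y\in[0,1]^E$ satisfies $\E[Y]\ge\lambda z$, then $\E[\hat f(Y)]\ge\lambda\hat f(z)$.
\end{lemma}

\begin{proof}
Order $E$ by non-increasing $z_e$, and let $w_e\ge0$ be the marginal value of $e$ with respect to its predecessors. By submodularity, $f(S)\ge\sum_{e\in S}w_e$ for every $S$. Equality holds for initial segments of the order, and hence for the level sets of $z$. Integrating over level sets gives $\hat f(y)\ge w^\top y$ for all $y\in[0,1]^E$, with equality for $y=z$. Thus $\E[\hat f(Y)]\ge w^\top\E[Y]\ge\lambda w^\top z=\lambda\hat f(z)$.
\end{proof}

\subsection{Submodular Generalized Assignment Problem}

There are $n$ items and $m$ agents. Agent $j$ has a budget $B_j>0$, and giving item $i$ to agent $j$ costs $c_{i,j}\ge0$. We drop the pairs with $c_{i,j}>B_j$, which can never be used, and scale the costs of each agent so that $B_j=1$. Let $E\subseteq[n]\times[m]$ be the set of remaining pairs, so that $c_e\in[0,1]$ for $e\in E$. Let $E_j$ be the set of pairs of agent $j$, and let $E(Q)$ be the set of pairs whose item lies in $Q\subseteq[n]$. The fractional assignments of $Q$ form the polytope
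\[
  P(Q)=\Bigl\{x\in[0,1]^E \;:\; x_e=0 \text{ for } e\notin E(Q),\quad
  \sum_{j:(i,j)\in E}x_{i,j}\le1 \text{ for all } i,\quad
  \sum_{e\in E_j}c_ex_e\le1 \text{ for all } j\Bigr\}.
\]
A set $M\subseteq E$ is \emph{feasible} if $\mathbf 1_M\in P([n])$. We let $\OPT(Q)$ be the largest value $f(M)$ of a feasible $M\subseteq E(Q)$, and put $\OPT=\OPT([n])$.

An online algorithm knows $n$ and the budgets. In round $\ell$ it sees item $\pi(\ell)$ and its costs, where $\pi$ is a uniformly random permutation. It may query $f$ on subsets of $E(Q_\ell)$, where $Q_\ell=\{\pi(1),\dots,\pi(\ell)\}$, and must then assign or discard the item for good. It is \emph{$\alpha$-competitive} if its assignment $M$ is always feasible and $\E[f(M)]\ge(\alpha-o(1))\,\OPT$ as $n\to\infty$.

An \emph{offline $\beta$-approximation} is a possibly randomized procedure that, given $Q$, returns $x\in P(Q)$ with $\E[F(x)]\ge\beta\,\OPT(Q)$. The vector $x$ may be integral or fractional. As in~\cite{KK26}, its distribution depends only on the set $Q$, which can be enforced by shuffling the input. Every call uses fresh randomness.

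Exhaustive search gives $\beta=1$. For any fixed $\varepsilon>0$, the continuous greedy algorithm of Calinescu et al.~\cite{CCPV11}, run on $P(Q)$, gives $\beta=1-\frac1e-\varepsilon$ in polynomial time. This is the only result that we quote without proof, and it is needed only for the statements about polynomial time.

\section{Submodular Generalized Assignment}

Since $\frac18>\frac1{\sqrt e}-\frac12\approx0.1065$, the following theorem implies \cite[Theorem~3.1]{KK26}.

\begin{theorem}\label{thm:main}
Given an offline $\beta$-approximation, there is a randomized online algorithm for the submodular generalized assignment problem in the random-order model whose assignment $M$ is always feasible and satisfies $\E[f(M)]\ge\frac\beta8\,\OPT$. It calls the approximation at most $n$ times and otherwise runs in polynomial time.
\end{theorem}

Inserting the two values of $\beta$ above, with $\varepsilon$ small enough, gives explicit ratios.

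\begin{corollary}
The problem has a $\frac18$-competitive algorithm and a polynomial-time $\frac1{12.66}$-competitive algorithm.
\end{corollary}

Algorithm~\ref{alg:main} observes the first $t=\lfloor n/2\rfloor$ items. In each later round it draws a \emph{proposal} from an offline solution and \emph{accepts} it with probability $r_j$, the residual budget of the agent concerned. An accepted pair goes to $A_1$ if it fits and to $A_2$ otherwise. A coin tossed at the start decides which of these two sets is actually assigned.

\begin{algorithm}[ht]
\SetArgSty{textnormal}
draw $X\in\{1,2\}$ uniformly; $A_1,A_2\gets\emptyset$; $r_j\gets1$ for all $j\in[m]$\;
discard the first $t=\lfloor n/2\rfloor$ items\;
\For{rounds $\ell=t+1,\dots,n$}{
  $x^{(\ell)}\gets$ offline $\beta$-approximation for $Q_\ell$\;
  propose at most one pair of item $\pi(\ell)$, choosing the pair $e$ with probability $x^{(\ell)}_e$\;
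  \If{a pair $e\in E_j$ is proposed and a fresh coin with success probability $r_j$ succeeds}{
    add $e$ to $A_1$ if $c_e\le r_j$, and to $A_2$ otherwise\;
    $r_j\gets\max\{r_j-c_e,0\}$\;
    assign item $\pi(\ell)$ to agent $j$ if $e\in A_X$\;
  }
}
\Return $M=A_X$\;
\caption{\textsc{ResidualSubGAP}}
\label{alg:main}
\end{algorithm}

For the analysis, let $e_\ell$ denote the proposal of round $\ell$, if there is one. The proposals do not depend on $X$ or on the acceptance coins. For $\ell\in\{t+1,\dots,n+1\}$, define the vector $z^{(\ell)}\in[0,1]^E$ of \emph{discounted proposals from round $\ell$ on}. For each proposal $e_k\in E_j$ with $k\ge\ell$, set
\begin{equation}\label{eq:z}
  z^{(\ell)}_{e_k}=\prod_{\ell\le h<k\,:\;e_h\in E_j}(1-c_{e_h}),
\end{equation}
and let all other coordinates be $0$. Put $v_\ell=\E[\hat f(z^{(\ell)})]$, so that $v_{n+1}=0$.

The first lemma says that the accepted pairs are worth at least as much as the discounted proposals.

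\begin{lemma}\label{lem:accept}
The sets $A_1$ and $A_2$ are feasible, and $\E[f(A_1\cup A_2)]\ge v_{t+1}$.
\end{lemma}

\begin{proof}
Each item is proposed at most once. As long as agent $j$ has no pair in $A_2$, its pairs in $A_1$ have total cost $1-r_j\le1$. Once one of its pairs enters $A_2$, we have $r_j=0$ and no further pair of this agent is accepted. A single pair costs at most $1$, so both sets are feasible.

Now condition on the arrival order and on all proposals. If $e$ is proposed to an agent with residual budget $r$, the new residual budget has expectation
\[
  (1-r)\,r+r\max\{r-c_e,0\}\;\ge\;(1-c_e)\,r .
\]
Hence, when $e_k\in E_j$ is proposed, the expectation of $r_j$ is at least the product $z^{(t+1)}_{e_k}$ in~\eqref{eq:z}. This expectation is the probability that $e_k$ is accepted. So $\mathbf 1_{A_1\cup A_2}$ has conditional expectation at least $z^{(t+1)}$. Apply Lemma~\ref{lem:lovasz} with $\lambda=1$ and remove the conditioning.
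\end{proof}

The second lemma compares $z^{(\ell)}$ with $z^{(\ell+1)}$.

\begin{lemma}\label{lem:recurrence}
For every $\ell\in\{t+1,\dots,n\}$, we have $v_\ell\ge\bigl(1-\frac2\ell\bigr)v_{\ell+1}+\frac\beta n\,\OPT$.
\end{lemma}

\begin{proof}
Condition on the items and proposals of the rounds after $\ell$, and on $x=x^{(\ell)}$. This fixes $Q_\ell$ and $z=z^{(\ell+1)}$. It reveals nothing about the order within $Q_\ell$, because offline solutions depend only on sets of items. Thus $\pi(\ell)$ is uniform in $Q_\ell$, and each pair $e$ is proposed in round $\ell$ with probability $x_e/\ell$. Write $\E'$ for the conditional expectation.

If $e_\ell\in E_j$ is proposed, let $u$ arise from $z$ by multiplying the coordinates in $E_j$ by $1-c_{e_\ell}$. By~\eqref{eq:z}, we then have $z^{(\ell)}=u+\mathbf 1_{\{e_\ell\}}$. If nothing is proposed, let $u=z=z^{(\ell)}$. We consider the discount and the new pair in turn.

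\emph{The discount.} For every agent $j$ and every $e\in E_j$, the budget constraint on $x$ gives
\[
  \E'[u_e]=\Bigl(1-\frac1\ell\sum_{e'\in E_j}c_{e'}x_{e'}\Bigr)z_e\;\ge\;\Bigl(1-\frac1\ell\Bigr)z_e .
\]
By Lemma~\ref{lem:lovasz}, it follows that $\E'[\hat f(u)]\ge(1-\frac1\ell)\hat f(z)$.

\emph{The new pair.} For each $\theta\in[0,1)$, a proposal $e_\ell$ is added to the level set $L_\theta(u)$. Since $L_\theta(u)\subseteq L_\theta(z)$, this raises the value of that set by at least $f(e_\ell\mid L_\theta(z))$. With~\eqref{eq:marginals}, we obtain
\begin{equation}\label{eq:gain}
  \E'\bigl[\hat f(z^{(\ell)})-\hat f(u)\bigr]
  \;\ge\;\int_0^1\sum_{e\in E}\frac{x_e}{\ell}\,f\bigl(e\mid L_\theta(z)\bigr)\dd\theta
  \;\ge\;\frac{F(x)-\hat f(z)}{\ell}.
\end{equation}

Adding the two bounds and removing the conditioning gives
\[
  v_\ell\;\ge\;\Bigl(1-\frac2\ell\Bigr)v_{\ell+1}+\frac1\ell\,\E\bigl[F(x^{(\ell)})\bigr].
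\]
Finally, let $M^*$ be an optimal assignment. The set $M^*\cap E(Q_\ell)$ is feasible and contains each pair of $M^*$ with probability $\ell/n$. Lemma~\ref{lem:lovasz} therefore yields $\E[F(x^{(\ell)})]\ge\beta\,\E[f(M^*\cap E(Q_\ell))]\ge\beta\frac\ell n\,\OPT$.
\end{proof}

It remains to solve the recurrence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $v_{t+1}\ge\frac\beta4\,\OPT$. For $n=1$ this is immediate from Lemma~\ref{lem:recurrence}. For $n\ge2$, we claim that
\[
  v_{\ell+1}\;\ge\;\frac{\ell\,(n-\ell)}{n(n-1)}\,\beta\,\OPT
  \qquad\text{for }\ell=n,n-1,\dots,t .
\]
For $\ell=n$ both sides are $0$. For $\ell>t$ we have $1-\frac2\ell\ge0$, so the step from $\ell$ to $\ell-1$ follows from Lemma~\ref{lem:recurrence} and the identity
\[
  (\ell-2)(n-\ell)+(n-1)=(\ell-1)(n-\ell+1).
\]
As $t(n-t)\ge(n^2-1)/4\ge n(n-1)/4$, the case $\ell=t$ gives $v_{t+1}\ge\frac\beta4\,\OPT$.

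The coin $X$ is independent of $A_1$ and $A_2$. By submodularity and Lemma~\ref{lem:accept}, the output $M=A_X$ is feasible and satisfies
\[
  \E[f(M)]=\tfrac12\,\E[f(A_1)+f(A_2)]\;\ge\;\tfrac12\,\E[f(A_1\cup A_2)]\;\ge\;\tfrac12\,v_{t+1}\;\ge\;\frac\beta8\,\OPT. \qedhere
\]
\end{proof}

A market is \emph{large} in the sense of~\cite{KK26} if $m\max_{e\in E}f(\{e\})=o(\OPT)$. Since $|A_2|\le m$, we then have $f(A_2)=o(\OPT)$ and can fix $X=1$. This gives the following improvement on the ratio of about $\beta/4.69$ in~\cite{KK26}.

\begin{corollary}
For large markets, Algorithm~\ref{alg:main} with $X=1$ is $\frac\beta4$-competitive.
\end{corollary}

\section{Submodular Secretary Matching}

When all costs and budgets equal $1$, the feasible sets are the matchings of the bipartite graph with edge set $E$. For this case, \cite[Theorem~4.1]{KK26} gives the ratio $\beta(\sqrt2-1)e^{\sqrt2-2}\approx\beta/4.34$ by a separate computation. Here it needs no further work.

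\begin{theorem}\label{thm:matching}
For submodular secretary matching, Algorithm~\ref{alg:main} with $X=1$ returns a matching $M$ with $\E[f(M)]\ge\frac\beta4\,\OPT$. In particular, the ratio $\frac1{6.33}$ is attainable in polynomial time.
\end{theorem}

\begin{proof}
Every residual budget is $0$ or $1$, so every accepted pair fits and $A_2=\emptyset$. Lemma~\ref{lem:accept} and the proof of Theorem~\ref{thm:main} give $\E[f(A_1)]\ge v_{t+1}\ge\frac\beta4\,\OPT$.
\end{proof}

The ratio $\beta/4$ for matchings was stated in the preprint of Kesselheim and T\"onnis~\cite{KT16}, and the credit for it is theirs. Indeed, for unit costs, $z^{(\ell)}$ is the indicator vector of the matching collected by a run that starts in round $\ell$, so our argument reduces to their technique. Their published version~\cite{KT17} has the weaker bound $0.207\beta$, and a footnote in~\cite{KK26} leaves open whether $\beta/4$ is correct. Theorem~\ref{thm:matching} confirms that it is, also for fractional offline solutions.

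\begin{thebibliography}{99}

\bibitem{ABHM26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal submodular secretary and beyond.
arXiv:2611.17292, 2026.

\bibitem{Alaei14}
S.~Alaei.
Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers.
\emph{SIAM J. Comput.}, 43(2), 2014.

\bibitem{BCFT26}
E.~Balkanski, J.~Chatzitheodorou, D.~Fotakis, and T.~Tolias.
The knapsack secretary problem is strictly harder than the secretary problem.
arXiv:2607.22840, 2026.

\bibitem{BENW15}
R.~Barbosa, A.~Ene, H.~L. Nguyen, and J.~Ward.
The power of randomization: Distributed submodular maximization on massive datasets.
In \emph{Proc. ICML}, 2015.

\bibitem{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem{Edmonds70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
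In \emph{Combinatorial Structures and Their Applications}, 1970.

\bibitem{GPP26}
M.~Garbea, R.~Patel, and E.~Pountourakis.
Knapsack secretary is not $1/e$-competitive.
arXiv:2607.24198, 2026.

\bibitem{HKM15}
X.~Han, Y.~Kawase, and K.~Makino.
Randomized algorithms for online knapsack problems.
\emph{Theoret. Comput. Sci.}, 562, 2015.

\bibitem{Joyce26}
D.~Joyce.
A refined analysis for matroid secretary with submodular objectives.
arXiv:2610.11516, 2026.

\bibitem{KRTV13}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions.
In \emph{Proc. ESA}, 2013.

\bibitem{KRTV18}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
Primal beats dual on online packing LPs in the random-order model.
\emph{SIAM J. Comput.}, 47(5), 2018.

\bibitem{KT16}
T.~Kesselheim and A.~T\"onnis.
Submodular secretary problems: Cardinality, matching, and linear constraints.
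Preprint, arXiv:1607.08805, 2016.

\bibitem{KT17}
T.~Kesselheim and A.~T\"onnis.
Submodular secretary problems: Cardinality, matching, and linear constraints.
In \emph{Proc. APPROX/RANDOM}, LIPIcs 81, 16:1--16:22, 2017.

\bibitem{KK25}
M.~Klimm and M.~Knaack.
Generalized assignment and knapsack problems in the random-order model.
In \emph{Proc. IPCO}, 341--354, 2025.

\bibitem{KK26}
M.~Klimm and M.~Knaack.
Submodular welfare maximization with budget constraints in the random-order model.
arXiv:2606.22520, 2026.

\bibitem{Lovasz83}
L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}, 1983.

\end{thebibliography}

\end{document}
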